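\documentclass[10pt]{amsart}
\usepackage[top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Ol}{\mathcal{O}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Fourier-Mukai kernels concentrated in one degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

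\begin{abstract}
Rizzardo attached to every exact functor $F:D^{b}_{\mathrm{Coh}}(X)\to D^{b}_{\mathrm{Coh}}(Y)$, for $X$ and $Y$ smooth projective, sheaves $\B^{i}$ on $X\times Y$ which are the cohomology sheaves of a kernel of $F$ if there is one. She proved that $F$ is a Fourier-Mukai transform when $X$ is a curve and the only nonzero $\B^{i}$ is a sum of skyscraper sheaves. We extend this to varieties of any dimension and to a large class of coherent sheaves. For pure sheaves our condition on the support is optimal: when $X$ and $Y$ have positive dimension, the functors with a single, pure $\B^{i}$ of given support are all Fourier-Mukai if and only if no irreducible component of that support is a product.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, two smooth projective varieties $X$ and $Y$ over it, and an exact functor
$$F:D^{b}_{\mathrm{Coh}}(X)\to D^{b}_{\mathrm{Coh}}(Y).$$
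We are interested in conditions that force $F$ to be isomorphic to a Fourier-Mukai transform
$$\Phi_{E}(-)=Rp_{2*}(E\stackrel{L}{\otimes}p_{1}^{*}(-)),\qquad E\in D^{b}_{\mathrm{Coh}}(X\times Y).$$
Full faithfulness is one, by Orlov's theorem \cite{Or}. Canonaco and Stellari \cite{CS1} weakened it to the vanishing of $\Hom(F(\mathscr{F}),F(\mathscr{F}')[j])$ for $j<0$ and all coherent sheaves $\mathscr{F},\mathscr{F}'$. Their condition still fails for a functor as simple as the derived restriction to a proper subvariety. On the other hand some condition is needed: the first non-Fourier-Mukai functor was found by Rizzardo, Van den Bergh and Neeman \cite{RVN}, and much smaller examples were given recently by Canonaco and Ornaghi \cite{CO}.

Rizzardo \cite{Riz} approached the problem by constructing, for any $F$, coherent sheaves $\B^{i}$ on $X\times Y$ that agree with $\sH^{i}(E)$ when $F\cong\Phi_{E}$ (see also \cite{CS2}). We call them the \emph{kernel sheaves} of $F$. If $\B^{i}=0$ for $i\neq M$, that is, if $F(\Ol_{X}(n))$ is concentrated in degree $M$ for $n\gg0$, then $\B^{M}[-M]$ is the only candidate for a kernel. By \cite[Theorem 1.2]{Riz} it is a kernel provided that $\dim X=1$ and $\B^{M}$ is a direct sum of skyscraper sheaves $k(x,y)$.

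Our first result has no restriction on the dimensions, and allows far more general sheaves. The \emph{associated subvarieties} of a coherent sheaf $\B$ on $X\times Y$ are the closures of its associated points. A \emph{circuit} of $\B$ is a sequence $Z_{1},\ldots,Z_{r}$ of associated subvarieties, $r\geq1$, such that
$$p_{1}(Z_{i})\times p_{2}(Z_{i+1})\subset\Supp\B\qquad\text{for all }i\in\mathbb{Z}/r.$$

\begin{theorem}\label{main}
Let $X$, $Y$ be smooth projective varieties over $k$, and let $F:D^{b}_{\mathrm{Coh}}(X)\to D^{b}_{\mathrm{Coh}}(Y)$ be an exact functor whose kernel sheaves $\B^{i}$ vanish for $i\neq M$. Suppose that
$$\B^{M}\cong\B'\oplus\bigoplus_{j=1}^{s}\A_{j}\boxtimes\G_{j},\qquad s\geq0,$$
where $\B'$ has no circuits and $\A_{j}$, $\G_{j}$ are arbitrary coherent sheaves on $X$ and $Y$. Then $F\cong\Phi_{\B^{M}[-M]}$ as exact functors.
\end{theorem}

Rizzardo's theorem is the case where $X$ is a curve, $\B'=0$, and the $\A_{j}$ and $\G_{j}$ are residue fields of closed points. A torsion-free sheaf on a subvariety $Z\subset X\times Y$ has no circuits unless $Z$ is a \emph{product}, meaning that $Z=p_{1}(Z)\times p_{2}(Z)$. If $Z$ is a product then $\Ol_{Z}$ is an external tensor product. So the theorem applies, for instance, to $\B^{M}=\Ol_{Z}$ for every subvariety $Z$, with no flatness or finiteness assumption.

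One would like to drop the hypothesis on $\B^{M}$ altogether. This is impossible, even for sheaves of finite length or for vector bundles. For pure sheaves, those whose associated subvarieties all have the same dimension, we can say exactly on which supports it fails:

\begin{theorem}\label{sharp}
Let $X$, $Y$ be smooth projective varieties of positive dimension over $k$, and let $W\subset X\times Y$ be a nonempty equidimensional closed subset. The following are equivalent.
\begin{enumerate}
\item No irreducible component of $W$ is a product.
\item Every exact functor $D^{b}_{\mathrm{Coh}}(X)\to D^{b}_{\mathrm{Coh}}(Y)$ that has a single nonzero kernel sheaf, pure with support $W$, is isomorphic as an exact functor to a Fourier-Mukai transform.
\end{enumerate}
\end{theorem}

The restriction to one degree cannot be removed either. The functor of \cite{RVN} has just two nonzero kernel sheaves, both line bundles on the graph of the embedding of a quadric in $\mathbb{P}^{4}$. For sheaves that are not pure, we only prove that the absence of circuits is sufficient.

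Section \ref{objects} compares $F$ with the candidate transform on objects and on positive vector bundles, and removes the summands $\A_{j}\boxtimes\G_{j}$. Section \ref{extension} extends the comparison to the whole derived category. The model is the ample sequence argument of \cite{Or,CS1}, which advances by one cohomological degree at a time using a vanishing of Hom groups that is not available here. We divide each of its steps into smaller ones, indexed by a descending chain of closed subsets of $X$, and then prove separately that the resulting transformation commutes with shifts. The counterexamples for Theorem \ref{sharp} are built in Section \ref{products}, starting from the work of Canonaco and Ornaghi.

\subsection*{Notation}
Varieties are integral and subvarieties are closed. Functors are $k$-linear. An exact functor comes with an isomorphism $F\circ[1]\cong[1]\circ F$, and morphisms of exact functors must respect these isomorphisms. We write $D(X)$ for $D^{b}_{\mathrm{Coh}}(X)$, and $D^{\leq a}$, $D^{\geq a}$ for the two halves of the standard t-structure; an object \emph{is a sheaf} if it is concentrated in degree $0$. The projections of $X\times Y$ are $p_{1}$ and $p_{2}$, and $\Ol_{X}(1)$ is very ample. Tensor products of complexes are derived, $A^{\vee}$ is the derived dual of $A$, and $V^{*}$ is the dual of a vector space $V$. For closed points $x\in X$ and $y\in Y$, the ordinary restrictions of a sheaf $\B$ to $\{x\}\times Y$ and $X\times\{y\}$ are $\B|_{x}$ and $\B|_{y}$.

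\section{Comparing the functor with its prospective kernel}\label{objects}

The kernel sheaf $\B^{i}$ is the sheaf on $X\times Y$ associated to the graded module $\bigoplus_{n\geq0}\sH^{i}(F(\Ol_{X}(n)))$ over $\bigoplus_{n\geq0}H^{0}(X,\Ol_{X}(n))\otimes\Ol_{Y}$. We use the following properties.

\begin{theorem}[{\cite[Theorem 1.1]{Riz}}]\label{riz}
The sheaves $\B^{i}$ are coherent and almost all zero. There are maps
$$\sH^{i}(F(\E))\to p_{2*}(\B^{i}\otimes p_{1}^{*}\E),$$
natural in the vector bundle $\E$ on $X$. For each $\E$ they all become isomorphisms when $\E$ is replaced by $\E(n)$ with $n\gg0$.
\end{theorem}

In this section and the next we assume that $\B^{i}=0$ for $i\neq M$. After a shift, $M=0$. Put $\B=\B^{0}$ and $\Phi=\Phi_{\B}$, and let $\tau_{\E}:\sH^{0}(F(\E))\to\sH^{0}(\Phi(\E))$ be the map of Theorem \ref{riz}.

\begin{lemma}\label{objectwise}
For every $A\in D(X)$ the objects $F(A)$ and $\Phi(A)$ are isomorphic. For every vector bundle $\E$ the map $\tau_{\E}$ is an isomorphism.
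\end{lemma}

\begin{proof}
The Koszul complex on the $n$-th powers of a basis of $H^{0}(X,\Ol_{X}(1))$ gives a finite resolution $\Ol_{X}\to K^{\bullet}$ in which $K^{j}$, $j\geq0$, is a sum of copies of $\Ol_{X}((j+1)n)$. Represent $A$ by a bounded complex of vector bundles and let $P^{\bullet}$ be the total complex of $A\otimes K^{\bullet}$. For $n\gg0$ all the $F(P^{j})$ and $\Phi(P^{j})$ are sheaves, and $\tau$ identifies the two complexes that they form. The brutal truncations of $P^{\bullet}$ exhibit both $F(A)$ and $\Phi(A)$ as convolutions of this complex of sheaves. A finite complex whose terms have no negative Ext groups between them has a unique convolution up to isomorphism \cite[Lemma 1.5]{Or}. Hence $F(A)\cong\Phi(A)$.

In particular $F$ sends vector bundles into $D^{\geq0}$, so $\sH^{0}\circ F$ is left exact on exact sequences of vector bundles. The second statement, which is also \cite[Proposition 2.2]{Riz}, follows by applying $\tau$ to $0\to\E\to\E\otimes K^{0}\to\E\otimes K^{1}$.
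\end{proof}

Let $\cP$ be the category of vector bundles $P$ on $X$ such that $\Phi(P)$ is a sheaf. It is closed under finite sums and contains $\Ol_{X}(n)$ for $n\gg0$. By the lemma, $\tau$ is an isomorphism of functors $F|_{\cP}\to\Phi|_{\cP}$.

The functor $F$ has a left adjoint $F^{L}$ and a right adjoint $F^{R}$, as a consequence of \cite[Theorem 1.1]{BV}. For $G\in D(Y)$ put $N_{G}=F^{R}(G)^{\vee}\otimes\omega_{X}[\dim X]$ and $N'_{G}=F^{L}(G)^{\vee}$. Adjunction and Serre duality give isomorphisms
\begin{equation}\label{rep}
\Hom(F(A),G)^{*}\cong H^{0}(X,A\otimes N_{G}),\qquad\Hom(G,F(A))\cong H^{0}(X,A\otimes N'_{G}),
\end{equation}
natural in $A\in D(X)$. For any $N\in D(X)$, Serre vanishing gives $H^{i}(X,N(n))=H^{0}(X,\sH^{i}(N)(n))$ for $n\gg0$. Taking $A=\Ol_{X}(n)[i]$ in \eqref{rep}, we therefore find
\begin{equation}\label{bounds}
G\in D^{\geq0}\ \Rightarrow\ N_{G}\in D^{\leq0},\qquad G\in D^{\leq0}\ \Rightarrow\ N'_{G}\in D^{\geq0}.
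\end{equation}

This is enough to deal with external tensor products.

\begin{proposition}\label{split}
Suppose that $\B=\B'\oplus(\A\boxtimes\G)$ for coherent sheaves $\A$ on $X$ and $\G$ on $Y$. Then $F\cong F'\oplus\Phi_{\A\boxtimes\G}$ as exact functors, where $F'$ has kernel sheaf $\B'$ in degree $0$ and zero in the other degrees.
\end{proposition}

\begin{proof}
Recall that $\Phi_{\A\boxtimes\G}(A)=\bigoplus_{i}H^{0}(X,A[i]\otimes\A)\otimes\G[-i]$. For $n\gg0$ the inclusion of $\A\boxtimes\G$ in $\B$ and the projection onto it induce maps
\begin{equation}\label{inout}
H^{0}(X,\A(n))\otimes\G\to F(\Ol_{X}(n))\to H^{0}(X,\A(n))\otimes\G
\end{equation}
whose composite is the identity. By \eqref{rep} these amount to linear maps
$$H^{0}(X,\A(n))\to H^{0}(X,N'_{\G}(n)),\qquad H^{0}(X,N_{\G}(n))\to H^{0}(X,\A(n)),$$
and as $n$ varies they are homomorphisms of graded modules. So they come from morphisms of sheaves $\A\to\sH^{0}(N'_{\G})$ and $\sH^{0}(N_{\G})\to\A$, and hence, by \eqref{bounds}, from morphisms $\A\to N'_{\G}$ and $N_{\G}\to\A$ in $D(X)$. Using \eqref{rep} again we get natural maps
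$$H^{0}(X,A\otimes\A)\to\Hom(\G,F(A)),\qquad\Hom(F(A),\G)^{*}\to H^{0}(X,A\otimes\A)$$
for all $A\in D(X)$. Applied to all the shifts of $A$, they define morphisms of exact functors $\alpha:\Phi_{\A\boxtimes\G}\to F$ and $\beta:F\to\Phi_{\A\boxtimes\G}$ which recover \eqref{inout} for $n\gg0$.

The objects on which $\beta\alpha$ is invertible form a thick subcategory. It contains $\Ol_{X}(n)$ for all $n\gg0$, so it is $D(X)$. Thus $\Phi_{\A\boxtimes\G}$ is a direct summand of $F$. The complement $F'=\ker\beta$ is exact, since a direct summand of a distinguished triangle is distinguished. For $n\gg0$ we have $F'(\Ol_{X}(n))=p_{2*}(\B'\otimes p_{1}^{*}\Ol_{X}(n))$ compatibly with multiplication by sections, which determines its kernel sheaves.
\end{proof}

\section{Constructing the isomorphism}\label{extension}

In view of Proposition \ref{split}, what remains of Theorem \ref{main} is the following statement.

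\begin{theorem}\label{nocircuits}
If $\B$ has no circuits, then $\tau:F|_{\cP}\to\Phi|_{\cP}$ extends uniquely to an isomorphism of exact functors $F\to\Phi$.
\end{theorem}

We first set up the filtration of $D(X)$ along which $\tau$ will be extended. Let $\cT\subset D(X)$ be the full subcategory of objects $A$ with $A^{\vee}\in D^{\leq0}$. These are the objects isomorphic to bounded complexes of vector bundles in degrees $\geq0$, so $\Phi(\cT)\subset D^{\geq0}$. For a closed subset $\Sigma\subset X$ put
$$\cT(\Sigma)=\{A\in\cT:\ \Supp\sH^{0}(A^{\vee})\subset\Sigma\},$$
so that $\cT(X)=\cT$ and $\cT(\emptyset)=\cT[-1]$. For an associated subvariety $Z$ of $\B$, let $S(Z)$ be the largest closed subset of $X$ with $S(Z)\times p_{2}(Z)\subset\Supp\B$. It is the intersection of the supports of the $\B|_{y}$, for $y$ a closed point of $p_{2}(Z)$. Finally put
$$\Sigma^{+}=\bigcup_{p_{1}(Z)\subset\Sigma}S(Z),$$
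where $Z$ runs over the associated subvarieties of $\B$.

\begin{lemma}\label{support}
Let $A\in\cT(\Sigma)$ and $N=N_{\Phi(A)}$. Then $N\in D^{\leq0}$ and $\Supp\sH^{0}(N)\subset\Sigma^{+}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{bounds}. Let $x\in X$ be a closed point. The object $F(k(x))\cong\Phi(k(x))$ lies in $D^{\leq0}$ and has $\B|_{x}$ as its zeroth cohomology sheaf. So \eqref{rep} gives
$$\sH^{0}(N)/\m_{x}\sH^{0}(N)\cong\Hom(F(k(x)),\Phi(A))^{*}\cong\Hom(\B|_{x},\,p_{2*}\B_{A})^{*},$$
where
$$\B_{A}=\sH^{0}(\B\otimes p_{1}^{*}A)=\mathscr{H}\!om(p_{1}^{*}\sH^{0}(A^{\vee}),\B).$$
Every associated point of $\B_{A}$ is an associated point of $\B$ lying over $\Sigma$.

If $x\in\Supp\sH^{0}(N)$, there is a nonzero map $\B|_{x}\to p_{2*}\B_{A}$. Take a nonzero section $\sigma$ of its image over an open set $V\subset Y$. As a section of $\B_{A}$ over $X\times V$, it is nonzero at some associated point $z$. So the germ of $\sigma$ at $p_{2}(z)$ is nonzero, and $p_{2}(z)\in\Supp\B|_{x}$. The closure $Z$ of $z$ then satisfies $p_{1}(Z)\subset\Sigma$ and $x\in S(Z)$.
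\end{proof}

\begin{lemma}\label{approx}
Let $A\in\cT$, and let $N\in D^{\leq0}$ be an object of $D(X)$ with $\Supp\sH^{0}(N)\subset\Sigma$. There is a distinguished triangle $P[-1]\to A_{1}\to A\to P$, with $P\in\cP$ and $A_{1}\in\cT(\Sigma)$, such that $H^{0}(X,A_{1}\otimes N)\to H^{0}(X,A\otimes N)$ is surjective.
\end{lemma}

\begin{proof}
Let $\mathscr{Q}=\sH^{0}(A^{\vee})$ and let $\mathscr{I}$ be the annihilator of $\sH^{0}(N)$. Choose $P=\Ol_{X}(n)^{\oplus r}$ and a map $P^{\vee}\to\mathscr{Q}$ with image $\mathscr{I}\mathscr{Q}$. We take $n$ so large that $P\in\cP$ and $\Hom(P^{\vee},K)=\Hom(P^{\vee},\sH^{0}(K))$ for $K=A^{\vee}$ and $K=N$. The map lifts to $P^{\vee}\to A^{\vee}$, and we complete its dual to the required triangle. Then $A_{1}^{\vee}$ is the cone of $P^{\vee}\to A^{\vee}$. It lies in $D^{\leq0}$ and $\sH^{0}(A_{1}^{\vee})=\mathscr{Q}/\mathscr{I}\mathscr{Q}$, so $A_{1}\in\cT(\Sigma)$.

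An element of $H^{0}(X,A\otimes N)$ is a morphism $A^{\vee}\to N$. The induced map $\mathscr{Q}\to\sH^{0}(N)$ kills $\mathscr{I}\mathscr{Q}$. So the composite $P^{\vee}\to N$ is zero, and the morphism factors through $A_{1}^{\vee}$.
\end{proof}

Assume for the rest of this section that $\B$ has no circuits.

\begin{lemma}\label{chain}
Let $\Sigma_{0}=X$ and $\Sigma_{j+1}=\Sigma_{j}^{+}$. Then $\Sigma_{0}\supset\Sigma_{1}\supset\cdots$, and $\Sigma_{m}=\emptyset$ for some $m\geq1$.
\end{lemma}

\begin{proof}
The operation $\Sigma\mapsto\Sigma^{+}$ preserves inclusions, so the sequence decreases, and it stabilizes at a closed set $\Sigma=\Sigma^{+}$. If $\Sigma\neq\emptyset$, the finite set $\mathcal{Z}$ of associated subvarieties $Z$ with $p_{1}(Z)\subset\Sigma$ is nonempty. For $Z\in\mathcal{Z}$ the set $p_{1}(Z)\subset\Sigma^{+}$ is irreducible, so it lies in $S(Z')$ for some $Z'\in\mathcal{Z}$. A periodic orbit of the map $Z\mapsto Z'$ is a circuit.
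\end{proof}

Fix such an $m$. For an integer $i=am+j$ with $0\leq j<m$, put $\cT_{i}=\cT(\Sigma_{j})[-a]$. Since $\Sigma_{m}=\emptyset$, the same formula holds for $j=m$. The $\cT_{i}$ decrease as $i$ grows, and their union is $D(X)$.

\begin{corollary}\label{step}
Let $i=am+j$ with $0\leq j<m$, and let $A,A'\in\cT_{i}$ and $C\in\cT_{i+1}$. There is a distinguished triangle
$$P[-a-1]\to A_{1}\to A\to P[-a]$$
with $P\in\cP$ and $A_{1}\in\cT_{i+1}$ such that
\begin{enumerate}
\item[(a)] $\Hom(F(A),\Phi(A'))\to\Hom(F(A_{1}),\Phi(A'))$ is injective;
\item[(b)] every morphism $C\to A$ factors through $A_{1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $a=0$. By Lemma \ref{support} we can apply Lemma \ref{approx} with $N=N_{\Phi(A')}\oplus C^{\vee}$ and $\Sigma=\Sigma_{j+1}$. Surjectivity on the first summand is (a), by \eqref{rep}. Surjectivity on the second is (b).
\end{proof}

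To have a starting point for an induction we also bound objects from above. Put
$$\cC_{b}=\{A\in D(X):\ A\in D^{\leq b}\text{ and }\Phi(A)\in D^{\leq b}\}.$$
These full subcategories are closed under extensions, they increase with $b$, and their union is $D(X)$. An object of $\cT\cap D^{\leq0}$ has Tor-amplitude $[0,0]$ and so is a vector bundle. Hence $\cT_{bm}\cap\cC_{b}=\cP[-b]$.

\begin{proposition}\label{extend}
Every natural transformation $F\to\Phi$ on $\cP[-b]$ extends uniquely to a natural transformation on $\cC_{b}$.
\end{proposition}

\begin{proof}
Write $\mathcal{U}_{i}=\cT_{i}\cap\cC_{b}$. It suffices to show that, for $i<bm$, a natural transformation $\theta$ on $\mathcal{U}_{i+1}$ extends uniquely to $\mathcal{U}_{i}$. Let $A\in\mathcal{U}_{i}$. In a triangle given by Corollary \ref{step} we have $a+1\leq b$, so both $P[-a-1]$ and $A_{1}$ lie in $\mathcal{U}_{i+1}$.

We claim that there is a unique $\theta_{A}:F(A)\to\Phi(A)$ such that
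\begin{equation}\label{star}
\theta_{A}\circ F(w)=\Phi(w)\circ\theta_{C}
\end{equation}
for every $w:C\to A$ with $C\in\mathcal{U}_{i+1}$. By Corollary \ref{step}(a) with $A'=A$, there is one such morphism $w_{0}:C_{0}\to A$ for which \eqref{star} has at most one solution. So it is enough to find, for each $w$, a common solution for $w_{0}$ and $w$. Apply Corollary \ref{step}(b) to $C_{0}\oplus C$, to get a triangle
$$P[-a-1]\xrightarrow{v}A_{1}\xrightarrow{w_{1}}A\to P[-a]$$
such that $w_{0}$ and $w$ factor through $w_{1}$. Naturality on $\mathcal{U}_{i+1}$ gives
$$\Phi(w_{1})\,\theta_{A_{1}}F(v)=\Phi(w_{1}v)\,\theta_{P[-a-1]}=0.$$
Hence \eqref{star} has a solution for $w_{1}$. By naturality on $\mathcal{U}_{i+1}$ again, it is a solution for $w_{0}$ and for $w$. This proves the claim.

If $A\in\mathcal{U}_{i+1}$, taking $w=\mathrm{id}$ shows that $\theta_{A}$ is the map we already had. Any natural extension satisfies \eqref{star}, so there is at most one. It remains to check naturality for a morphism $g:A\to A'$ in $\mathcal{U}_{i}$. Choose $w_{1}:A_{1}\to A$ as in Corollary \ref{step}(a) for $A$ and $A'$. By \eqref{star},
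$$\theta_{A'}F(g)F(w_{1})=\Phi(gw_{1})\,\theta_{A_{1}}=\Phi(g)\,\theta_{A}F(w_{1}),$$
and $F(w_{1})$ can be cancelled.
\end{proof}

The next lemma will make the extensions for different $b$ agree.

\begin{lemma}\label{rigid}
Let $\varepsilon$ be a natural endomorphism of $\Phi|_{\cP}$. Suppose that for every $f:P\to P'$ in $\cP$ there is a map $h:\Phi(P')\to\Phi(P)$ with $\Phi(f)\,\varepsilon_{P}=\Phi(f)\,h\,\Phi(f)$. Then $\varepsilon=0$.
\end{lemma}

\begin{proof}
For $n\gg0$ the maps $\varepsilon_{\Ol_{X}(n)}$ form an endomorphism of a graded module, so they are induced by an endomorphism $e$ of $\B$. Every $P\in\cP$ is a subbundle of $\Ol_{X}(n)^{\oplus r}$ for $n\gg0$ and some $r$, and then $\Phi(P)\to\Phi(\Ol_{X}(n))^{\oplus r}$ is injective. So it suffices to prove that $e=0$.

Suppose not, and let $Z$ be an irreducible component of the support of $e(\B)$, with generic point $z$. It is an associated subvariety of $\B$. Since $Z$ alone is not a circuit, there is a closed point $(x,y)\in p_{1}(Z)\times p_{2}(Z)$ outside $\Supp\B$. Choose $l>0$ and $s\in H^{0}(X,\Ol_{X}(l))$ which annihilates $\B|_{y}$ and does not vanish at $x$.

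We work on $X_{y}=X\times\operatorname{Spec}\Ol_{Y,y}$, which contains $z$. Write $\m=\m_{y}$, $\B(n)=\B\otimes p_{1}^{*}\Ol_{X}(n)$ and $V_{n}=H^{0}(X_{y},\B(n))$. For $n\gg0$ the finitely generated $\Ol_{Y,y}$-module $V_{n}$ is the stalk of $\Phi(\Ol_{X}(n))$ at $y$, and it generates $\B(n)$ on $X_{y}$. Generators of $\m$ give a surjection $\B^{\oplus r}\to\m\B$, and Serre vanishing for its kernel shows that $H^{0}(X_{y},\m\B(n))=\m V_{n}$ for $n\gg0$. As $s\B\subset\m\B(l)$, we get $sV_{n}\subset\m V_{n+l}$ for all large $n$. Fixing a large $n$ and iterating,
$$s^{\nu}V_{n}\subset\m^{\nu}V_{n+\nu l}\qquad\text{for all }\nu\geq1.$$

Let $T\subset V_{n}$ be the submodule of elements killed by some power of $s$. Apply the hypothesis to $f=s^{\nu}:\Ol_{X}(n)\to\Ol_{X}(n+\nu l)$. For $v\in V_{n}$ it gives $ev-h(s^{\nu}v)\in T$, and $h(s^{\nu}v)\in\m^{\nu}V_{n}$ because $h$ is $\Ol_{Y}$-linear. So $eV_{n}\subset T+\m^{\nu}V_{n}$ for all $\nu$, and $eV_{n}\subset T$ by Krull's intersection theorem. But $s$ is invertible at $z$, since it does not vanish at $x\in p_{1}(Z)$, and $V_{n}$ generates the stalk of $\B(n)$ at $z$. Therefore $e$ vanishes at $z$, a contradiction.
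\end{proof}

\begin{proof}[Proof of Theorem \ref{nocircuits}]
Let $\theta^{b}$ be the natural transformation on $\cC_{b}$ that extends $\tau[-b]$, given by Proposition \ref{extend}. We have $\cC_{b+1}=\cC_{b}[-1]$, and uniqueness gives
\begin{equation}\label{shift}
\theta^{b+1}_{A[-1]}=\theta^{b}_{A}[-1]\qquad\text{for }A\in\cC_{b}.
\end{equation}

We claim that $\theta^{1}$ restricts to $\tau$ on $\cP$. Complete a morphism $f$ of $\cP$ to a distinguished triangle
$$P'[-1]\xrightarrow{v}A\xrightarrow{w}P\xrightarrow{f}P',$$
all of whose terms lie in $\cC_{1}$. Naturality of $\theta^{1}$ gives the first line below. Completing $(\tau_{P},\tau_{P'})$ to a morphism of triangles gives a map $\theta':F(A)\to\Phi(A)$ satisfying the second:
\begin{align*}
\theta^{1}_{A}F(v)&=\Phi(v)\,\tau_{P'}[-1], & \Phi(w)\,\theta^{1}_{A}&=\theta^{1}_{P}F(w),\\
\theta'F(v)&=\Phi(v)\,\tau_{P'}[-1], & \Phi(w)\,\theta'&=\tau_{P}F(w).
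\end{align*}
From the left column, $\theta^{1}_{A}-\theta'=gF(w)$ for some $g:F(P)\to\Phi(A)$. From the right column, $(\theta^{1}_{P}-\tau_{P}-\Phi(w)g)F(w)=0$. Hence $\theta^{1}_{P}-\tau_{P}=\Phi(w)g+hF(f)$ for some $h:F(P')\to\Phi(P)$, and so
$$\Phi(f)(\theta^{1}_{P}-\tau_{P})=\Phi(f)\,h\,F(f).$$
Lemma \ref{rigid}, applied to $\varepsilon=(\theta^{1}-\tau)\tau^{-1}$, proves the claim.

By uniqueness $\theta^{1}$ restricts to $\theta^{0}$, and then by \eqref{shift} each $\theta^{b+1}$ restricts to $\theta^{b}$. So the $\theta^{b}$ glue to a natural transformation $\theta:F\to\Phi$, which commutes with shifts by \eqref{shift}. It is invertible on $\cP$, and $\cP$ generates $D(X)$, so it is an isomorphism. Any morphism of exact functors extending $\tau$ equals $\tau[-b]$ on $\cP[-b]$ for all $b$, hence equals $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Shift so that $M=0$, split off the functors $\Phi_{\A_{j}\boxtimes\G_{j}}$ by Proposition \ref{split}, and apply Theorem \ref{nocircuits} to the remaining summand.
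\end{proof}

\section{The case of a product}\label{products}

In this section $X$ and $Y$ have positive dimension. We show that every product supports a counterexample.

\begin{theorem}\label{counter}
Let $X'\subset X$ and $Y'\subset Y$ be subvarieties. There is an exact functor $F:D(X)\to D(Y)$ whose only nonzero kernel sheaf is pure with support $X'\times Y'$, and which is not a direct summand, as an exact functor, of any Fourier-Mukai transform.
\end{theorem}

The functor will factor through the bounded derived category $\cS$ of finite-dimensional representations of the quiver $1\to2\to3$. This idea is due to Canonaco and Ornaghi \cite{CO}. Adapting an example of K\"unzer \cite{Ku}, they send both arrows of the quiver to multiplication by $t$ on $k[t]/(t^{3})$, and they pass to varieties by means of a retraction. We also borrow from Hu, Xi and Zhang \cite{HXZ} the device of altering only the commutation of a functor with the shift. What has to be added is control of the kernel sheaf, for arbitrary $X'$ and $Y'$.

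The indecomposable projective representations are
$$R_{1}=(0\to0\to k),\qquad R_{2}=(0\to k\to k),\qquad R_{3}=(k\to k\to k),$$
with inclusions $a:R_{1}\to R_{2}$ and $b:R_{2}\to R_{3}$. We regard $\cS$ as the homotopy category of bounded complexes of projectives, and begin with a functor from $\cS$ to $D(Y)$.

\begin{lemma}\label{Gt}
There is a nonzero sheaf $\G$ on $Y$, which is an iterated extension of vector bundles on $Y'$, with an endomorphism $t$ such that $t^{3}=0$ and
\begin{equation}\label{obstruction}
t^{2}\neq t\gamma t^{2}+t\zeta t\qquad\text{for all }\gamma,\zeta\in\End(\G)\text{ with }t^{2}\zeta=0.
\end{equation}
\end{lemma}

\begin{proof}
If $Y'$ is a point, let $\G$ be the structure sheaf of a subscheme $\operatorname{Spec}k[t]/(t^{3})$ of $Y$ at this point. Then $\End(\G)=k[t]/(t^{3})$ and $t^{2}\zeta=0$ forces $\zeta\in(t)$. So the right side of \eqref{obstruction} is zero.

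Otherwise choose an ample line bundle $L$ on $Y'$ with linearly independent sections $u,v$. Let $\G=\G_{0}\oplus\G_{1}\oplus\G_{2}\oplus\G_{3}$ be the sum of the terms, and $t$ the sum of the maps, in
$$\Ol_{Y'}\xrightarrow{\binom{u}{v}}L^{\oplus2}\xrightarrow{\ u\ }(L^{2})^{\oplus2}\xrightarrow{(v,\,-u)}L^{3}.$$
Then $t^{3}=0$, and the component $\G_{0}\to\G_{2}$ of $t^{2}$ is nonzero. The same component of $t\gamma t^{2}$ vanishes because $\Hom(\G_{2},\G_{1})=0$. That of $t\zeta t$ factors through the component $\zeta_{1}:\G_{1}\to\G_{1}$ of $\zeta$, which is a matrix of constants. The equation $t^{2}\zeta=0$ gives $u\cdot(v,-u)\,\zeta_{1}=0$, so $\zeta_{1}=0$.
\end{proof}

Let $\Phi_{0}:\cS\to D(Y)$ be the exact functor obtained by applying termwise the additive functor $R_{i}\mapsto\G$, $a\mapsto t$, $b\mapsto t$. Multiplication by $t$ is a natural endomorphism of $\Phi_{0}$ commuting with shifts. Let $F_{0}$ be the same functor, with the isomorphism $\Phi_{0}\circ[1]\cong[1]\circ\Phi_{0}$ multiplied by $1+t$.

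\begin{lemma}\label{exact}
The functor $F_{0}$ is exact.
\end{lemma}

\begin{proof}
Let $(f,g,h)$ be the image under $\Phi_{0}$ of a distinguished triangle. We must show that $(f,g,(1+t)h)$ is distinguished. This property passes to direct sums. It also passes to rotations, since multiplying any one of the three maps by $1+t$ gives isomorphic triangles.

The property holds if $tf=fwf$ for some morphism $w$. Indeed, $\varphi=t-wf$ then satisfies $f\varphi=0$ and $\varphi[1]h=th$. It is nilpotent because $\varphi^{2}=t\varphi$. So $(1+\varphi,1,1)$ is an isomorphism from $(f,g,h)$ to $(f,g,(1+t)h)$.

By \cite[Proposition 3.2]{CO}, every distinguished triangle of $\cS$ is a finite direct sum of rotations of triangles built on identity maps or on one of the six natural morphisms
$$a,\quad b,\quad ba,\quad\Cone(a)\to\Cone(ba),\quad R_{2}\to\Cone(ba),\quad\Cone(ba)\to R_{2}[1].$$
For an identity take $w=t$, and for $a$ and $b$ take $w=1$. In the other four cases $tf=0$, and we take $w=0$. To see this, let $Q_{n}=\Cone(t^{n}:\G\to\G)$, so that $t^{n}$ is null-homotopic on $Q_{n}$. For $ba$ we have $f=t^{2}$. In the next case the source of $f$ is $Q_{1}$. In the last two cases $f$ is $t$ times the canonical map $\G\to Q_{2}$, respectively $Q_{2}\to\G[1]$.
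\end{proof}

We turn to a functor from $D(X)$ to $\cS$. Choose sheaves $0=\E_{0}\subset\E_{1}\subset\E_{2}\subset\E_{3}$ on $X$ such that
\begin{itemize}
\item each $\E_{i}/\E_{i-1}$ is a vector bundle on $X'$;
\item the inclusion $\E_{1}\subset\E_{2}$ does not split;
\item every map $\E_{3}\to\E_{2}/\E_{1}$ vanishes on $\E_{2}$.
\end{itemize}
If $X'$ is a point, take the three nonzero ideals of the structure sheaf of a subscheme $\operatorname{Spec}k[s]/(s^{3})$ of $X$ at this point. Otherwise, let $s_{1},\ldots,s_{r}$ be a basis of $H^{0}(X,\Ol_{X}(1))$. Embed $\E_{1}=\Ol_{X'}$ in $\E_{2}=\Ol_{X'}(1)^{\oplus r}$ by the $s_{i}$, and $\E_{2}$ in $\E_{3}=\E_{2}(n)^{\oplus r}$ by the $s_{i}^{n}$. Then $\Hom(\E_{2},\E_{1})=0$, and $\Hom(\E_{3},\E_{2}/\E_{1})=0$ for $n\gg0$. Define an exact functor $\Psi:D(X)\to\cS$ by
$$\Psi(A)=\big(R\Gamma(A\otimes\E_{1})\to R\Gamma(A\otimes\E_{2})\to R\Gamma(A\otimes\E_{3})\big).$$

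\begin{lemma}\label{retract}
The diagram $R_{1}\to R_{2}\to R_{3}$ in $\cS$ is a retract of $\Psi(\E_{3}^{\vee})\to\Psi(\E_{2}^{\vee})\to\Psi(\E_{1}^{\vee})$.
\end{lemma}

\begin{proof}
By the horseshoe lemma there are injective resolutions $I_{1}\subset I_{2}\subset I_{3}$ of the $\E_{i}$, with $I_{2}/I_{1}$ a resolution of $\E_{2}/\E_{1}$. Consider the abelian category of commutative diagrams of vector spaces $V(p,q)$, $1\leq p,q\leq3$, contravariant in $p$ and covariant in $q$. An object of its derived category yields a diagram $V(3,\bullet)\to V(2,\bullet)\to V(1,\bullet)$ in the derived category of the quiver. The first diagram of the lemma comes from $S$, where $S(p,q)=k$ for $p\leq q$ and $S(p,q)=0$ otherwise. The second comes from the complex $K(p,q)=\Hom(\E_{p},I_{q})$. The inclusions $\E_{p}\subset\E_{q}$ define a map $\iota:S\to K$, and we show that it has a left inverse in the derived category.

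Let $J_{pq}$ be the injective diagram with $\Hom(V,J_{pq})=V(p,q)^{*}$. It equals $k$ at the $(p',q')$ with $p'\geq p$ and $q'\leq q$, and is zero elsewhere. There is an exact sequence
$$0\to S\to J_{13}\to J_{21}\oplus J_{32}\to J_{31}\to0.$$
So for a complex $V$, the space $\Hom(V,S)$ in the derived category is dual to $H^{0}(T(V))$, where $T(V)$ is the total complex of
$$V(3,1)\to V(2,1)\oplus V(3,2)\to V(1,3),$$
with these terms placed in degrees $-2,-1,0$. We have $T(S)=k$. Hence $\iota$ has a left inverse unless the inclusion $\E_{1}\to I_{3}^{0}$ is a boundary in $T(K)$.

If it is a boundary, there are maps $\alpha:\E_{3}\to I_{2}^{0}$ and $\beta:\E_{2}\to I_{1}^{0}$ such that $d\alpha$ takes values in $I_{1}^{1}$, $d\alpha|_{\E_{2}}=d\beta$, and $\alpha-\beta$ restricts to the inclusion on $\E_{1}$. Then $\rho=\alpha|_{\E_{2}}-\beta$ is a cocycle, so it is an endomorphism of $\E_{2}$, and it is the identity on $\E_{1}$. Modulo $I_{1}$ the map $\alpha$ is a cocycle too. It therefore defines a map $\E_{3}\to\E_{2}/\E_{1}$, which must vanish on $\E_{2}$. Thus $\rho$ takes values in $\E_{1}$ and splits $\E_{1}\subset\E_{2}$, a contradiction.
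\end{proof}

Finally we recall a standard property of Fourier-Mukai transforms. Two chain maps $C_{1}\xrightarrow{f}C_{2}\xrightarrow{g}C_{3}$ give a diagram in the derived category, which consists of $f$ and $g$, the mapping cone triangles of $f$ and $gf$, and the map $j=(1,g):\Cone(f)\to\Cone(gf)$. Call any diagram isomorphic to one of these a \emph{cone diagram}, with \emph{base} $(f,g)$. Every composable pair of morphisms is the base of a cone diagram. The functors $\Phi_{0}$ and $\Psi$ and all Fourier-Mukai transforms preserve cone diagrams, because locally free resolutions and \v{C}ech complexes compute them by operations on complexes that commute with mapping cones.

\begin{lemma}\label{cones}
In $\cS$ and in $D(Y)$, every morphism between the bases of two cone diagrams extends to a morphism of the diagrams.
\end{lemma}

\begin{proof}
We may assume that the bases are given by chain maps $(f,g)$ and $(f',g')$, the latter between bounded below complexes of injectives. The morphism is then given by chain maps $\varphi_{1},\varphi_{2},\varphi_{3}$, and there are homotopies $h,h'$ with
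$$\varphi_{2}f-f'\varphi_{1}=dh+hd,\qquad\varphi_{3}g-g'\varphi_{2}=dh'+h'd.$$
On the two cones use the maps
$$(c_{1},c_{2})\mapsto(\varphi_{1}c_{1},\ \varphi_{2}c_{2}+hc_{1}),\qquad(c_{1},c_{3})\mapsto(\varphi_{1}c_{1},\ \varphi_{3}c_{3}+(h'f+g'h)c_{1}).$$
They give morphisms of triangles, and they commute with $j$ up to the homotopy $(c_{1},c_{2})\mapsto(0,h'c_{2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $F=F_{0}\circ\Psi$. For $n\gg0$ the object $\Psi(\Ol_{X}(n))$ is a representation with injective maps. It has a natural filtration whose quotients are the projective representations $H^{0}(X,(\E_{i}/\E_{i-1})(n))\otimes R_{4-i}$. So $F(\Ol_{X}(n))$ is a sheaf, naturally filtered with quotients $H^{0}(X,(\E_{i}/\E_{i-1})(n))\otimes\G$. Hence $\B^{0}$ is the only nonzero kernel sheaf of $F$, and it is an iterated extension of the $(\E_{i}/\E_{i-1})\boxtimes\G$. These are in turn iterated extensions of vector bundles on $X'\times Y'$. So $\B^{0}$ is pure with support $X'\times Y'$.

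Suppose that $F$ is a direct summand of $\Phi_{E}$. Let $\Delta$ be a cone diagram with base $\E_{3}^{\vee}\to\E_{2}^{\vee}\to\E_{1}^{\vee}$, and let $\Delta_{R}$ be the cone diagram of $(a,b)$. There are morphisms of diagrams
$$F_{0}(\Delta_{R})\to F_{0}\Psi(\Delta)\to\Phi_{E}(\Delta)\to\Phi_{0}\Psi(\Delta)\to\Phi_{0}(\Delta_{R}).$$
The first and last come from Lemmas \ref{retract} and \ref{cones}, applied in $\cS$. The second is the inclusion of the summand. The third extends the projection on the bases, by Lemma \ref{cones}; here we use that $F_{0}\Psi(\Delta)$ and $\Phi_{0}\Psi(\Delta)$ have the same base. The composite is the identity on the base $\G\xrightarrow{t}\G\xrightarrow{t}\G$.

The diagram $\Phi_{0}(\Delta_{R})$ contains the triangles
$$\G\xrightarrow{t^{n}}\G\xrightarrow{i_{n}}Q_{n}\xrightarrow{q_{n}}\G[1],\qquad n=1,2,$$
and the map $j:Q_{1}\to Q_{2}$, with $q_{2}j=q_{1}$. In $F_{0}(\Delta_{R})$ the map $q_{n}$ is replaced by $(1+t)q_{n}$. So we have found endomorphisms $\psi_{n}$ of $Q_{n}$ such that
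$$\psi_{n}i_{n}=i_{n},\qquad q_{n}\psi_{n}=(1+t)q_{n},\qquad j\psi_{1}=\psi_{2}j.$$

For a morphism $y:\G[1]\to Q_{n}$ write $\bar{y}=(q_{n}y)[-1]\in\End(\G)$, and note that $t^{n}\bar{y}=0$. The first equation gives $\psi_{n}=1+y_{n}q_{n}$ for some $y_{n}:\G[1]\to Q_{n}$. The second gives $(t-\bar{y}_{2})[1]\circ q_{2}=0$, so $\bar{y}_{2}=t-\gamma t^{2}$ for some $\gamma\in\End(\G)$. The third gives $(y_{2}-jy_{1})q_{1}=0$, so $y_{2}-jy_{1}=y\circ t[1]$ for some $y:\G[1]\to Q_{2}$. Composing with $q_{2}$, we get $\bar{y}_{2}-\bar{y}_{1}=\zeta t$, where $\zeta=\bar{y}$ satisfies $t^{2}\zeta=0$. Therefore
$$0=t\bar{y}_{1}=t^{2}-t\gamma t^{2}-t\zeta t,$$
which contradicts \eqref{obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\B$ be pure with support $W$, so that its associated subvarieties are the components of $W$. If $Z_{1},\ldots,Z_{r}$ is a circuit, then for each $i$
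$$\dim p_{1}(Z_{i})+\dim p_{2}(Z_{i+1})\leq\dim W=\dim Z_{i}\leq\dim p_{1}(Z_{i})+\dim p_{2}(Z_{i}).$$
Summing over $i$ shows that these are all equalities, so every $Z_{i}$ is a product. Thus (1) excludes circuits, and implies (2) by Theorem \ref{main}.

Conversely, suppose that $X'\times Y'$ is a component of $W$, and take $F$ and $\B^{0}$ as in Theorem \ref{counter}. Give $W$ its reduced structure. The only nonzero kernel sheaf of $F\oplus\Phi_{\Ol_{W}}$ is $\B^{0}\oplus\Ol_{W}$, which is pure with support $W$. This functor has $F$ as a direct summand, so it is not a Fourier-Mukai transform.
\end{proof}

\begin{remark}
When $X'$ and $Y'$ are points, the sheaf $\B^{0}$ above has length $9$. So in \cite[Theorem 1.2]{Riz} one cannot replace sums of skyscraper sheaves by arbitrary sheaves of finite length, as long as the isomorphism is one of exact functors. When $X'=X$ and $Y'=Y$, the sheaf $\B^{0}$ is a vector bundle. Compatibility with shifts matters in all these examples, since $F$ and $\Phi_{0}\Psi$ have the same underlying $k$-linear functor.
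\end{remark}

\begin{thebibliography}{RVN}

\bibitem[BV]{BV}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[CO]{CO}
A.~Canonaco and M.~Ornaghi, \emph{New examples of non-Fourier-Mukai exact functors via non-isomorphic octahedra}, arXiv:2601.21559.

\bibitem[CS1]{CS1}
A.~Canonaco and P.~Stellari, \emph{Twisted Fourier-Mukai functors}, Adv. Math. \textbf{212} (2007), 484--503.

\bibitem[CS2]{CS2}
A.~Canonaco and P.~Stellari, \emph{Non-uniqueness of Fourier-Mukai kernels}, Math. Z. \textbf{272} (2012), 577--588.

\bibitem[HXZ]{HXZ}
W.~Hu, C.~Xi and J.~Zhang, \emph{Rickard's question on standard derived equivalences}, arXiv:2608.09062.

\bibitem[K\"u]{Ku}
M.~K\"unzer, \emph{Nonisomorphic Verdier octahedra on the same base}, J. Homotopy Relat. Struct. \textbf{4} (2009), 7--38.

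\bibitem[Or]{Or}
D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. \textbf{84} (1997), 1361--1381.

\bibitem[Riz]{Riz}
A.~Rizzardo, \emph{On the existence of Fourier-Mukai kernels}, arXiv:1210.1419.

\bibitem[RVN]{RVN}
A.~Rizzardo, M.~Van den Bergh and A.~Neeman, \emph{An example of a non-Fourier-Mukai functor between derived categories of coherent sheaves}, Invent. Math. \textbf{216} (2019), 927--1004.

\end{thebibliography}

\end{document}
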